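# Smooth converse Lyapunov theorems and Artstein's theorem for time-delay systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that robust global asymptotic stability of an uncertain retarded functional differential equation is equivalent to the existence of a Lyapunov–Krasovskii functional that obeys a classical chain rule, with derivatives that are Lipschitz on bounded sets. For autonomous systems with constant discrete and distributed delays, the functional can be taken $C^\infty$ in the Fréchet sense. For uncertain time-varying delays, Fréchet differentiability is impossible in general. As consequences, we extend to delay systems the Artstein–Sontag theorem, Sontag's theorem that stabilizability implies input-to-state stabilizability, and the smooth Lyapunov characterization of input-to-state stability (ISS).

## 1. Introduction

For ordinary differential equations, robust global asymptotic stability implies the existence of a *smooth* Lyapunov function (Lin, Sontag and Wang [14]). Smoothness makes the derivative of the function affine in the velocity, which is what feedback design needs. Smooth converse theorems underlie Artstein's theorem [1, 16] and input-to-state stabilization [17].

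For delay systems, the best previous results known to me are the following.

- Extending Krasovskii [12], Karafyllis [7] sought an analogue of [14] for uncertain time-varying systems, with ISS and feedback stabilization as the stated goals. His functional is Lipschitz on bounded sets and decreases in the Dini sense. Later converse theorems for ISS, from [9] to the recent abstract result [2], also give Lipschitz functionals. See the survey [4].
- Exponentially stable linear time-invariant systems have quadratic functionals [10]. For nonlinear systems, Talebi, Ataei and Pepe [20] obtained invariantly differentiable functionals when the system is *globally exponentially* stable, time-invariant, and has discrete delays.
- Karafyllis and Jiang [8] characterized stabilizability by nonsmooth functionals, with additional conditions on their Dini derivatives. Pepe [15] used Sontag's formula for delay systems, assuming that a suitably differentiable control functional is given.

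This paper proves the smooth converse theorem for general nonlinear systems, with no assumption on the decay rate or on the form of the delays.

Ordinary mollification is not available, because the state space has no Fréchet differentiable bump function. Our main tool is a different smoothing procedure (Section 4). It works uniformly over bounded sets of histories, however irregular these histories are.

## 2. Setting and results

Fix $r>0$. Let $X=C([-r,0];\mathbb R^n)$, with maximum norm $\|\cdot\|$ and closed balls $B_b$. Put $\|\phi\|_{r'}=\max_{[-r',0]}|\phi|$ and $x_s(\theta)=x(s+\theta)$. For $s\ge0$ and $v\in\mathbb R^n$ define

$$E_s(\phi,v)(\theta)=\begin{cases}\phi(\theta+s),&\theta+s\le0,\\ \phi(0)+(\theta+s)v,&\theta+s\ge0,\end{cases}\qquad S_s\phi=E_s(\phi,0),$$

$$D^+U(t,\phi;v)=\limsup_{s\downarrow0}\frac{U(t+s,E_s(\phi,v))-U(t,\phi)}s .$$

The time set $\mathbb T$ is $[0,\infty)$, a circle (periodic systems), or a point (autonomous systems). Let $D$ be any nonempty set. For $(t,\phi)\in\mathbb T\times X$ and piecewise constant $d(\cdot)$ with values in $D$, consider

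$$\dot x(s)=f(t+s,x_s,d(s)),\qquad x_0=\phi. \tag{1}$$

We make two assumptions.

**(F1)** $f(t,0,d)=0$. On bounded subsets of $\mathbb T\times X$, $f$ is bounded and uniformly continuous in $\phi$, uniformly in $(t,d)$. For each $\phi$, $f$ is continuous in $t$, uniformly in $d$.

**(F2)** For each compact $I\subset\mathbb T$ and $0<\kappa<b$ there is $L\ge0$ such that
$$(\phi(0)-\psi(0))\cdot(f(t,\phi,d)-f(t,\psi,d))\le L\|\phi-\psi\|^2$$
whenever $t\in I$, $d\in D$ and $\|\phi\|,\|\psi\|\in[\kappa,b]$.

These cover the standard class of systems that are Lipschitz on bounded sets, including those with continuous time-varying delays and with uncertain delays. Compared with [7], we require uniform continuity in $\phi$ and exclude jumps in $t$, but we need (F2) only away from the origin. Solutions exist and can be continued while they remain bounded [6].

Let $\beta:\mathbb T\to[1,\infty)$ be continuous. We call (1) **$\beta$-RGAS** if there is $\sigma\in\mathcal{KL}$ such that all solutions satisfy
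$$\|x_s\|\le\sigma(\beta(t)\|\phi\|,s).$$
This is the non-uniform in time robust global asymptotic stability of [7]. The case $\beta\equiv1$ is called **URGAS**.

Let $\mathcal L$ be the class of continuous maps on $\mathbb T\times X$ which, on each bounded set, are bounded and Lipschitz in $\phi$ uniformly in $t$.

**Definition.** A functional $V\in\mathcal L$ belongs to $\mathcal S$ if there are a scalar $\partial V\in\mathcal L$ and an $\mathbb R^n$-valued $\nabla V\in\mathcal L$ such that

$$V(t+T,x_T)-V(t,x_0)=\int_0^T\big[\partial V(t+s,x_s)+\nabla V(t+s,x_s)\cdot\dot x(s)\big]ds \tag{2}$$

for every $t$, every $T>0$, and every continuous $x:[-r,T]\to\mathbb R^n$ that is absolutely continuous on $[0,T]$.

Here $\partial V$ and $\nabla V$ are the coinvariant derivatives of Kim's calculus [11], taken on continuous histories. In particular, $D^+V(t,\phi;v)=\partial V+\nabla V\cdot v$. We write
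$$L_dV=\partial V+\nabla V\cdot f(t,\phi,d).$$

**Theorem 1 (smooth converse theorem).** Assume (F1) and (F2), and let $r/2\le r'<r$. System (1) is $\beta$-RGAS if and only if there are $V\in\mathcal S$ and $\alpha_1,\alpha_2\in\mathcal K_\infty$ such that, for all $t,\phi,d$,

$$\alpha_1(\|\phi\|_{r'})\le V(t,\phi)\le\alpha_2(\beta(t)\|\phi\|),\qquad L_dV\le-V-\alpha_1(\|\phi\|). \tag{3}$$

Since $V$ is defined on $\mathbb T\times X$, it is periodic or time-independent when the system is.

Next consider autonomous systems with constant discrete and distributed delays:

$$f(\phi,d)=F(m_1(\phi),\dots,m_N(\phi),d),\qquad m_i(\phi)=\int_{[-r,0]}\zeta_i(\theta,\phi(0),\phi(\theta))\,d\mu_i(\theta). \tag{4}$$

The $\mu_i$ are finite Borel measures, whose atoms give the discrete delays. The $\zeta_i$ are continuous, and Lipschitz on bounded sets in their last two arguments uniformly in $\theta$. The map $F$ is Lipschitz on bounded sets uniformly in $d$, and $f(0,d)=0$.

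**Theorem 2 ($C^\infty$ converse theorem).** System (4) is URGAS if and only if there are $V\in\mathcal S$ and $\alpha_1,\alpha_2\in\mathcal K_\infty$ with
$$\alpha_1(|\phi(0)|)\le V(\phi)\le\alpha_2(\|\phi\|),\qquad L_dV\le-V,$$
such that $V,\partial V,\nabla V$ are Fréchet $C^\infty$ on $X$, with every derivative bounded on bounded sets.

The next theorem shows that $r'=r$ is impossible in Theorem 1, and that Theorem 2 needs a restriction on the delays.

**Theorem 3 (sharpness).**

(a) If $V\in\mathcal S$ and $V(\cdot,0)=0$, then $\inf_{\|\phi\|=1}|V(t,\phi)|=0$ for every $t$.

(b) The scalar system $\dot x(s)=-2x(s)+x(s-d(s))$, with $D=[0,r]$, is URGAS. No Fréchet differentiable $V:X\to\mathbb R$ with $V(0)=0$ and $V(\phi)\ge\alpha(|\phi(0)|)$, $\alpha\in\mathcal K$, is nonincreasing along all its solutions.

Finally, consider the control system

$$\dot x=f(x_s,d)+G(x_s)u,\qquad u\in\mathbb R^m, \tag{5}$$

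where $f$ and $G$ are Lipschitz on bounded sets, uniformly in $d$, and $f(0,d)=0$. Call a feedback $\mathsf k:X\to\mathbb R^m$ *admissible* if it vanishes and is continuous at $0$, and is Lipschitz on every annulus $0<b_1\le\|\phi\|\le b_2$. For $V\in\mathcal S$ put
$$\mathsf a=\partial V+\sup_d\nabla V\cdot f(\cdot,d),\qquad \mathsf b=G^\top\nabla V .$$

**Theorem 4 (Artstein–Sontag theorem).** The following are equivalent.

(i) Some admissible feedback makes (5) URGAS.

(ii) There is a smooth control Lyapunov–Krasovskii functional with the small control property. That is, there are $V\in\mathcal S$ and $\alpha_1,\dots,\alpha_4\in\mathcal K_\infty$ with $\alpha_1(|\phi(0)|)\le V(\phi)\le\alpha_2(\|\phi\|)$ and
$$\min_{|u|\le\alpha_4(\|\phi\|)}\{\mathsf a(\phi)+\mathsf b(\phi)\cdot u\}\le-\alpha_3(\|\phi\|).$$

(iii) For some admissible $\mathsf k$, system (5) with $u=\mathsf k(x_s)+w$ is ISS with respect to $w$, uniformly in $d$.

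Under (ii), Sontag's formula gives an admissible stabilizing feedback:

$$\mathsf k=-\frac{\mathsf a+\sqrt{\mathsf a^2+|\mathsf b|^4}}{|\mathsf b|^2}\,\mathsf b\qquad(\mathsf k=0\text{ where }\mathsf b=0). \tag{6}$$

Here ISS means $\|x_s\|\le\max\{\sigma(\|\phi\|,s),\gamma(\operatorname{ess\,sup}_{[0,s]}|w|)\}$ for some $\sigma\in\mathcal{KL}$ and $\gamma\in\mathcal K_\infty$.

**Corollary 5.** Let $f$ be Lipschitz on bounded subsets of $X\times\mathbb R^m$, with $f(0,0)=0$. Then $\dot x=f(x_s,w)$ is ISS if and only if there are $V\in\mathcal S$ and $\alpha_1,\alpha_2,\alpha_3\in\mathcal K_\infty$ with $\alpha_1(|\phi(0)|)\le V(\phi)\le\alpha_2(\|\phi\|)$ and
$$\partial V+\nabla V\cdot f(\phi,w)\le-V-\alpha_1(\|\phi\|)+\alpha_3(|w|).$$

The "if" parts of Theorems 1 and 2 and of Corollary 5 follow by integrating the differential inequality using (2). We prove the converses.

We use two elementary closure properties. First, $\mathcal S$ is closed under products and under composition with smooth functions. Second, for any sequence $V_q$ in $\mathcal L$ or in $\mathcal S$, the sum $\sum_q\lambda_qV_q$ lies in the same class if the weights $\lambda_q\in(0,2^{-q}]$ are small enough. To see this, exhaust $\mathbb T\times X$ by bounded sets, and make the bounds and Lipschitz constants of the $q$-th term and its derivatives at most $2^{-q}$ on the $q$-th set.

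## 3. A Lipschitz functional

This section adapts the construction of [7] to our hypotheses.

**Lemma 6.** If (1) is $\beta$-RGAS, there are $U\in\mathcal L$ and $a_1\le a_2$ in $\mathcal K_\infty$, with $a_1$ 1-Lipschitz, such that

$$a_1(\|\phi\|)\le U(t,\phi)\le a_2(\beta(t)\|\phi\|),\qquad D^+U(t,\phi;f(t,\phi,d))\le-U(t,\phi). \tag{7}$$

*Proof.* By Sontag's lemma [18, Proposition 7], there are $a,a_2\in\mathcal K_\infty$ with
$$a(\|x_s\|)\le e^{-2s}a_2(\beta(t)\|\phi\|)$$
for all solutions. Replacing $a(z)$ by $\inf_{y\ge0}\{a(y)+|y-z|\}$, we may assume that $a$ is 1-Lipschitz. For integers $q\ge1$ put

$$c_q(\phi)=(a(\|\phi\|)-1/q)_+,\qquad U_q(t,\phi)=\sup e^sc_q(x_s), \tag{8}$$

where the supremum is over $s\ge0$ and all solutions from $(t,\phi)$. Then $c_q\le U_q\le a_2(\beta\|\phi\|)$. Concatenation of solutions gives $U_q(t+s,x_s)\le e^{-s}U_q(t,\phi)$.

Let $(t,\phi)\in I\times B_b$, with $I$ compact. The solutions stay in a fixed ball, and only $s$ in a fixed interval $[0,T]$ contribute to (8). Choose $\kappa>0$ with $a_2(2\kappa\max_{I+[0,T]}\beta)\le1/q$. If $c_q(x_s)>0$, then $\|x_u\|>2\kappa$ for all $u\le s$.

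Let $z$ be a solution with the same disturbance, starting from $\psi\in B_b$ close to $\phi$. By (F2) and Gronwall's inequality, $\|x_u-z_u\|\le e^{Lu}\|\phi-\psi\|$ for $u\le s$, as long as $\|z_u\|\ge\kappa$. If $e^{LT}\|\phi-\psi\|<\kappa$, the estimate therefore holds on all of $[0,s]$. By symmetry and convexity of $B_b$, the functional $U_q(t,\cdot)$ is $e^{(L+1)T}$-Lipschitz on $B_b$.

For continuity in $t$, use
$$U_q(t,\phi)=\sup_x\max\Big\{\max_{s\le\tau}e^sc_q(x_s),\ e^\tau U_q(t+\tau,x_\tau)\Big\}.$$
For fixed $\phi$, we have $\max_{s\le\tau}\|x_s-\phi\|\to0$ as $\tau\to0$, uniformly in $x$ and $t\in I$. Since $U_q\ge c_q$, this gives $U_q(t,\phi)-U_q(t+\tau,\phi)\to0$ uniformly in $t\in I$. Hence $U_q\in\mathcal L$.

Take $U=\sum\lambda_qU_q$ and $a_1=\sum\lambda_q(a-1/q)_+$ with small weights. The Dini inequality follows because $\|x_s-E_s(\phi,f(t,\phi,d))\|=o(s)$ for constant $d$. ∎

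## 4. Smoothing on bounded sets

### 4.1 An averaging lemma

Fix $\rho>0$ and $0<h<\tau_0\le r$. Let $\eta=\vartheta^2$ be an even probability density on $\mathbb R^n$, with $\vartheta$ smooth and supported in $\{|y|\le\rho\}$.

Consider continuous functions $\Phi(t,y,\phi)$, $y\in\mathbb R^n$, which on bounded sets are bounded and Lipschitz in $\phi$. Call such a function **$R$-blind** if $\Phi(t,y,\phi)=\Phi(t,y,\psi)$ whenever $\phi$ and $\psi$ differ only at points $\theta\in[-\tau_0,0]$ where both lie within distance $R$ of $y$. We abbreviate
$$\Phi_s=\Phi(t+s,y,S_s\phi).$$

**Lemma 7.** If $\Phi$ is $2\rho$-blind and $k\in C^1[0,h]$, then
$$A(t,\phi)=\int\eta(\phi(0)-y)\int_0^hk(s)\Phi_s\,ds\,dy$$
belongs to $\mathcal S$, with

$$\begin{aligned}\partial A&=\int\eta(\phi(0)-y)\Big[k(h)\Phi_h-k(0)\Phi_0-\int_0^hk'(s)\Phi_s\,ds\Big]dy,\\ \nabla A&=\int\nabla\eta(\phi(0)-y)\int_0^hk(s)\Phi_s\,ds\,dy.\end{aligned}\tag{9}$$

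*Proof.* All three expressions belong to $\mathcal L$. It suffices to check (2) on an interval $[u_0,u_1]$ of length at most $\tau_0-h$ such that $x([u_0,u_1])$ has diameter at most $\rho$.

Let $u\in[u_0,u_1]$ and $u'\in[u,u+h]$. The histories $S_{u'-u}x_u$ and $S_{u'-u_0}x_{u_0}$ differ only on $[u_0-u',0]\subset[-\tau_0,0]$. There both take values in $x([u_0,u_1])$. If $\eta(x(u)-y)\ne0$, these values lie within $2\rho$ of $y$. Hence
$$A(t+u,x_u)=\int\eta(x(u)-y)\int_u^{u+h}k(u'-u)\,\Phi(t+u',y,S_{u'-u_0}x_{u_0})\,du'\,dy.$$
The last factor is continuous and does not depend on $u$. So the right side is a $C^1$ function of $(u,x(u))$, and differentiating it gives (9). ∎

### 4.2 The approximation theorem

**Proposition 8.** Let $U$ be as in Lemma 6, let $Q\subset\mathbb T\times X$ be bounded, and let $\varepsilon>0$. There is $W\in\mathcal S$ such that $W\ge a_1(\|\phi\|_{r'})-\varepsilon$ everywhere, and
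$$W\le U+\varepsilon,\qquad L_dW\le-U+\varepsilon\qquad\text{on }Q,\text{ for all }d.$$

We first make $U$ blind while keeping its decrease property. We then average, adding a corrector that compensates for rapid variation of $f$ along irregular histories.

*Proof.* We may take $Q=I\times B_b$, where $I=[0,T]$ if $\mathbb T=[0,\infty)$ and $I=\mathbb T$ otherwise. Put $I^+=I+[0,1]$ and $Q^+=I^+\times B_{b+1}$.

Let $M\ge1$ bound $|f|$, $U$, and the Lipschitz constant of $U$ on $Q^+$. Let $\omega$ be a modulus of continuity of $f$ in $\phi$ on $Q^+$. Choose $\rho\in(0,1/8)$ so that
$$\delta:=5M\rho+M\omega(5\rho)\le\varepsilon/6,$$
and put $\tau_0=\min(r,\rho/M)$. The number $h<\min(\tau_0,r-r')$ will be chosen last.

**Step 1: replacing a history by a nearby guide.** Let $P$ be the convolution of $\eta$ with the projection of $\mathbb R^n$ onto the ball of radius $5\rho$. Then $P$ is smooth, has bounded derivatives, and is 1-Lipschitz. Also $|P|\le5\rho$, and $P(z)=z$ for $|z|\le4\rho$. For $\gamma,\phi\in X$ define
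$$\Pi(\gamma,\phi)(\theta)=\phi(\theta)-P(\phi(\theta)-\gamma(\theta)).$$
Thus $\|\Pi(\gamma,\phi)-\phi\|\le5\rho$, and $\Pi(\gamma,\phi)$ equals the "guide" $\gamma$ wherever $|\phi-\gamma|\le4\rho$.

Let $\Gamma_y=y+\Gamma_0$ be the compact set of $M$-Lipschitz $\gamma\in X$ with $\gamma(0)=y$. Define
$$J(t,y,\phi)=\min_{\gamma\in\Gamma_y}U(t,\Pi(\gamma,\phi)).$$
This function is continuous, and Lipschitz in $\phi$ on bounded sets. For $(t,\phi)\in I^+\times B_b$ it takes values in $[0,M]$ and is $M$-Lipschitz in $y$. It is $3\rho$-blind, because every $\gamma\in\Gamma_y$ stays within $\rho$ of $y$ on $[-\tau_0,0]$.

Now let $t\in I+[0,\tau_0]$, $\phi\in B_b$, $|y-\phi(0)|\le2\rho$, $|v|\le M$ and $0\le\tau\le\tau_0$. Let $\gamma$ be a minimizer and put $\psi=\Pi(\gamma,\phi)$, so that $\psi(0)=y$. Then $E_\tau(\gamma,v)\in\Gamma_{y+\tau v}$, and we have the exact identity

$$\Pi(E_\tau(\gamma,v),S_\tau\phi)=E_\tau(\psi,v). \tag{10}$$

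Indeed, for $\theta\le-\tau$ both sides equal $\psi(\theta+\tau)$. For $\theta\ge-\tau$ both equal $y+(\theta+\tau)v$, since this point is within $3\rho$ of $\phi(0)$. Therefore
$$J(t+\tau,y+\tau v,S_\tau\phi)-J(t,y,\phi)\le U(t+\tau,E_\tau(\psi,v))-U(t,\psi).$$

By (10), the histories $E_\tau(\psi,v)$ lie in the interior of $B_{b+1}$. There, (7) and the Lipschitz bound on $U$ give
$$D^+U(\cdot\,;v)\le-U+M|v-f(\cdot,d)|\le2M^2.$$
Integrating this Dini inequality along $\tau\mapsto E_\tau(\psi,v)$ yields

$$J(t+\tau,y+\tau v,S_\tau\phi)-J(t,y,\phi)\le2M^2\tau. \tag{11}$$

For $v=f(t,\phi,d)$, applying it at $\psi$ and using $\|\psi-\phi\|\le5\rho$ yields

$$\limsup_{\tau\downarrow0}\frac{J(t+\tau,y+\tau v,S_\tau\phi)-J(t,y,\phi)}\tau\le\delta-U(t,\phi). \tag{12}$$

**Step 2: mollifying in $y$.** Put
$$j(t,y,\phi)=\int\eta(y-z)J(t,z,\phi)\,dz,\qquad p=\nabla_yj,$$
$$H(t,\phi,\xi)=U(t,\phi)+\sup_d\xi\cdot f(t,\phi,d).$$
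Both $j$ and $p$ are $2\rho$-blind, and $|p|\le M$ for $(t,\phi)\in I^+\times B_b$.

Let $(t,\phi)\in Q$, $|y-\phi(0)|\le\rho$ and $s\in[0,h]$. By (11) and Fatou's lemma, (12) holds for $j$ at $(t+s,y,S_s\phi)$, for every $d$. Since $p$ is continuous, the upper right Dini derivative of $s\mapsto j_s$ satisfies

$$D_s^+j_s\le\delta-H(t+s,S_s\phi,p_s). \tag{13}$$

Choose a bounded continuous $\widetilde H$ on $\mathbb T\times X\times\mathbb R^n$, Lipschitz in $(\phi,\xi)$ on bounded sets, such that
$$|\widetilde H-H|\le\delta\quad\text{on }Q^+\times\{|\xi|\le M\}.$$
If $f$ is Lipschitz on bounded sets, a truncation of $H$ will do.

In general, $(\phi,\xi)\mapsto H(\cdot,\phi,\xi)$ is a bounded uniformly continuous map from $B_{b+1}\times\{|\xi|\le M\}$ into $C(I^+)$. Inf-convolution and truncation, for each $t$, approximate it uniformly by bounded Lipschitz maps from $X\times\mathbb R^n$ into $\ell^\infty(I^+)$. Since $I^+$ is compact metric, Lindenstrauss's theorem gives a Lipschitz retraction of $\ell^\infty(I^+)$ onto $C(I^+)$ [3, Theorem 1.6]. Compose with this retraction, and extend constantly in $t$ beyond $I^+$.

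Regarding $y$ as a constant guide, set
$$K(t,y,\phi)=\widetilde H\big(t,\Pi(y,\phi),p(t,y,\phi)\big)-3\delta.$$
This function is bounded and $2\rho$-blind. Replacing $\phi\in B_b$ by $\Pi(y,\phi)$ changes $H$ by at most $\delta$ when $t\in I^+$ and $|\xi|\le M$. Hence

$$H(t+s,S_s\phi,p_s)-5\delta\le K_s\le H(t+s,S_s\phi,p_s)-\delta. \tag{14}$$

By (13) and (14), the function
$$\Delta_s:=j_0-j_s-\int_0^sK_u\,du$$
is nonnegative and nondecreasing on $[0,h]$.

**Step 3: averaging.** Define

$$W(t,\phi)=\int\eta(\phi(0)-y)\int_0^h\Big[\frac{j_s}h+\Big(1-\frac sh\Big)K_s\Big]ds\,dy. \tag{15}$$

By Lemma 7, $W\in\mathcal S$. Below, constants may depend on $\rho$ and $\widetilde H$, but not on $h$, $d$ or $(t,\phi)\in Q$. Formula (9) and an integration by parts in $y$ give
$$\partial W=-\int\eta(\phi(0)-y)\Big[\frac{\Delta_h}h+K_0\Big]dy,$$
$$\nabla W=\int\eta(\phi(0)-y)\frac1h\int_0^hp_s\,ds\,dy+O(h).$$
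By (14), $p_0\cdot f(t,\phi,d)-K_0\le-U+5\delta$. Thus

$$L_dW\le-U+5\delta+O(h)+\int\eta(\phi(0)-y)\Big[M\max_{s\le h}|p_s-p_0|-\frac{\Delta_h}h\Big]dy. \tag{16}$$

We now show that a rapid change of the gradient $p_s$ forces enough extra decrease $\Delta_h$ to compensate for it. By (11) with $v=0$, the function
$$R(z)=J(t,z,\phi)-J(t+s,z,S_s\phi)+2M^2s$$
takes values in $[0,3M^2]$ for $|z-y|\le\rho$. Since $\int\nabla\eta=0$ and $\nabla\eta=2\vartheta\nabla\vartheta$, the Cauchy–Schwarz inequality gives
$$|p_0-p_s|^2=\Big|\int\nabla\eta(y-z)R(z)\,dz\Big|^2\le12M^2\|\nabla\vartheta\|_{L^2}^2\int\eta(y-z)R(z)\,dz.$$
The last integral equals $j_0-j_s+2M^2s$, which is at most $\Delta_h+O(h)$. Hence
$$M|p_s-p_0|\le C\sqrt{\Delta_h}+O(\sqrt h)\le\frac{\Delta_h}h+O(\sqrt h).$$
Substituting in (16) gives $L_dW\le-U+5\delta+O(\sqrt h)$ on $Q$.

On $Q$ we also have $j_s\le j_0+2M^2h\le U+\delta+2M^2h$. So $W\le U+\delta+O(h)$ there.

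Finally, $J\ge a_1(\|\phi\|)-5\rho$ everywhere, and $\|S_s\phi\|\ge\|\phi\|_{r'}$ for $s\le h$. So, everywhere,
$$W\ge a_1(\|\phi\|_{r'})-5\rho-h\sup|K|.$$
Taking $h$ small completes the proof. ∎

## 5. Proof of Theorem 1

For $b\ge1$ put $\Omega_b=\{(t,\phi):\|\phi\|\le b+t\}$ if $\mathbb T=[0,\infty)$, and $\Omega_b=\mathbb T\times B_b$ otherwise. In both cases $\Omega_b\supset\mathbb T\times B_b$, and $(\mathbb T\times B_R)\setminus\Omega_b$ is bounded for every $R$.

**Step 1: gluing in time.** For every $b\ge1$ and $\varepsilon>0$ there is $W\in\mathcal S$ with $W\ge a_1(\|\phi\|_{r'})-\varepsilon$ everywhere and

$$W\le U+\varepsilon,\qquad L_dW\le-U/2+2\varepsilon\qquad\text{on }\Omega_b. \tag{17}$$

For compact $\mathbb T$ this follows from Proposition 8. Otherwise, let $W^i$ be given by that proposition for $[0,4i+4]\times B_{b+4i+4}$, $i\ge0$. Take a smooth $\lambda:[0,4]\to[0,1]$ that equals $1$ near $0$, equals $0$ near $4$, and has $|\lambda'|\le1/2$. For $t\in[4i,4i+4]$ put
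$$W=\lambda(t-4i)W^i+(1-\lambda(t-4i))W^{i+1}.$$
On this part of $\Omega_b$, both $W^i$ and $W^{i+1}$ lie in $[-\varepsilon,U+\varepsilon]$. So the term of $L_dW$ containing $\lambda'$ is at most $U/2+\varepsilon$. This proves (17).

**Step 2: building blocks.** Let $\chi(z)=z^4e^{-1/z}$ for $z>0$, and $\chi(z)=0$ otherwise. This function is smooth and nondecreasing, and $z\chi'(z)\ge4\chi(z)$.

Given $b\ge1$ and $c>0$, take $W$ from Step 1 with $\varepsilon=c/5$. On $\Omega_b$ we have $L_dW\le-(W-c)/2$, and hence

$$L_d\,\chi(W-c)\le-2\chi(W-c). \tag{18}$$

Put
$$g_c(z)=\frac{\chi(a_1(z)-2c)}{1+e^{r/2}},\qquad N(\phi)=\int_0^{r/2}e^s\,g_c\Big(\max_{[s-r,\,s-r/2]}|\phi|\Big)ds.$$
Write $m_-=\max_{[-r,-r/2]}|\phi|$ and $m_+=\max_{[-r/2,0]}|\phi|$. Along any path,
$$N(x_u)=\int_u^{u+r/2}e^{s-u}g_c\Big(\max_{[s-r,\,s-r/2]}|x|\Big)ds.$$
Thus $N\in\mathcal S$, with $\nabla N=0$ and $\partial N=-N-g_c(m_-)+e^{r/2}g_c(m_+)$.

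Define $Y_{b,c}=\chi(W-c)+N\in\mathcal S$. Everywhere,

$$Y_{b,c}\ge\chi(W-c)\ge(1+e^{r/2})g_c(\|\phi\|_{r'})\ge(1+e^{r/2})g_c(m_+). \tag{19}$$

Combining this with (17) and (18), we get on $\Omega_b$

$$L_dY_{b,c}\le-Y_{b,c}-g_c(\|\phi\|),\qquad Y_{b,c}\le2a_2(\beta(t)\|\phi\|)^4. \tag{20}$$

Let $Z_R=\{(t,\phi):\beta(t)\|\phi\|\le R\}$. If $R\le b$ and $a_2(R)\le c/2$, then $W<c$ and $g_c(\|\phi\|)=0$ on $Z_R$. In that case $Y_{b,c}$ and its two derivatives vanish on $Z_R$.

**Step 3: gluing in amplitude.** With small weights, put
$$V_0=\sum_{q\ge1}\lambda_qY_{1,1/q}\in\mathcal S,\qquad\alpha_1=\sum_{q\ge1}\lambda_qg_{1/q}\in\mathcal K_\infty.$$
Let $\Sigma_k=\Omega_1\cup(\mathbb T\times B_{k+1})$. We construct $V_k\in\mathcal S$ such that

$$L_dV_k\le-V_k-\alpha_1(\|\phi\|)\quad\text{on }\Sigma_k. \tag{21}$$

For $k=0$ this follows from (20). For $k\ge1$ take $c=a_1(k)/3$ and
$$V_k=V_{k-1}+\Lambda_kY_{k+1,c},\qquad\Lambda_k\ge0.$$
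Since $\Sigma_k\subset\Omega_{k+1}$, the added term preserves the inequality on $\Sigma_{k-1}$.

The set $\Sigma_k\setminus\Sigma_{k-1}$ is bounded. So $L_dV_{k-1}+V_{k-1}+\alpha_1(\|\phi\|)$ is bounded there, uniformly in $d$. On the same set, $g_c(\|\phi\|)\ge g_c(k)>0$. By (20), a large $\Lambda_k$ gives (21).

By Step 2, the $V_k$ and their derivatives are eventually independent of $k$ on each $Z_R$. Every bounded set lies in some $Z_R$. Thus $V=\lim V_k$ belongs to $\mathcal S$ and satisfies the differential inequality in (3). The lower bound in (3) follows from $V\ge V_0$ and (19).

By (20), $V$ is bounded on $Z_R\cap\Omega_1$. It is also bounded on the bounded set $Z_R\setminus\Omega_1$. For $R\le1$, (20) gives $V\le Ca_2(R)^4$ on $Z_R$. Hence $R\mapsto\sup_{Z_R}V$ is finite, nondecreasing, and tends to $0$ at $0$. Any $\mathcal K_\infty$ majorant serves as $\alpha_2$. ∎

## 6. Proof of Theorem 2

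Call $A:X\to\mathbb R$ **dominated** if for every ball there is a finite positive measure $\nu$ on $[-r,0]$ such that, on that ball,
$$|A(\phi)-A(\psi)|\le\int|\phi-\psi|\,d\nu .$$
The components of (4) are dominated, uniformly in $d$.

Let $\mathcal A$ be the class of dominated $C^\infty$ functionals whose derivatives are all bounded on balls. It is closed under the following operations:

- smooth functions of finitely many elements;
- countable sums with small enough weights;
- precomposition with $\Pi(\gamma,\cdot)$, or with $\phi\mapsto S_s\phi+\psi$ for fixed $\psi$.

It is also closed under the parameter integrals used below. Their integrands are continuous in the parameters and have uniform derivative bounds on each ball. Their dominating measures can be taken to be images of a single measure under the maps $\theta\mapsto\min(\theta+s,0)$. Integrating Taylor's formula and these measures proves the closure.

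Let $\overline{\mathcal A}$ consist of the functionals that are, on each ball, uniform limits of elements of $\mathcal A$. Polynomial approximation of $\zeta_i$ shows that $m_i\in\overline{\mathcal A}$. The support function
$$\mathfrak h(\phi,\xi)=\sup_d\xi\cdot f(\phi,d)$$
is a continuous function of $(m_1(\phi),\dots,m_N(\phi),\xi)$. So $\mathfrak h(\cdot,\xi)\in\overline{\mathcal A}$.

In this section we define $U$ as in Lemma 6, but with $c_q(\phi)=(a(|\phi(0)|)-1/q)_+$. The same proof gives (7) with lower bound $a_1(|\phi(0)|)$. Proposition 8 then holds with $|\phi(0)|$ in place of $\|\phi\|_{r'}$.

**Lemma 9.** $U\in\overline{\mathcal A}$.

*Proof.* We use the extremal shift method of Krasovskii and Subbotin [13]. It suffices to treat one $U_q$ on one ball $B_b$. Only times in some interval $[0,T]$ contribute to (8), and the solutions from $B_b$ have speed at most some $M$.

Let $\mathcal W$ be the compact set of $M$-Lipschitz $w:[0,T]\to\mathbb R^n$ with $w(0)=0$. Write $\phi\oplus w$ for the path $\phi$ continued by $\phi(0)+w$. Let $L$ be a Lipschitz constant of $f$ on $B_{b+MT}$.

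Take a small step $\tau$ with $T/\tau$ an integer. For $0\le i<T/\tau$, $w\in\mathcal W$ and $|\xi|\le2MT$, define
$$\Theta_{i,w,\xi}(\phi)=\int_{i\tau}^{(i+1)\tau}\mathfrak h((\phi\oplus w)_s,\xi)\,ds.$$
These functionals belong to $\overline{\mathcal A}$. On $B_b$ they are uniformly Lipschitz in $(w,\xi)$, so they form a totally bounded family. Choose finitely many elements of $\mathcal A$ that form a $\tau^2/3$-net for this family. Together with the coordinates of $\phi(0)$, they define a map $\ell:X\to\mathbb R^k$.

Suppose $\phi,\psi\in B_b$ and $|\ell(\phi)-\ell(\psi)|\le\tau^2/3$. Then $|\phi(0)-\psi(0)|\le\tau^2$, and
$$|\Theta_{i,w,\xi}(\phi)-\Theta_{i,w,\xi}(\psi)|\le\tau^2\quad\text{for all }i,w,\xi.$$

Let $x=\phi\oplus w$ be a solution, and put $\bar x=\psi\oplus w$. We build a solution $z$ from $\psi$ step by step. Given $\xi_i=\bar x(i\tau)-z(i\tau)$, choose a piecewise constant disturbance $d'$ on $[i\tau,(i+1)\tau)$ with
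$$\xi_i\cdot f(\bar x_s,d'(s))\ge\mathfrak h(\bar x_s,\xi_i)-\tau.$$
This is possible because $s\mapsto f(\bar x_s,d)$ is continuous uniformly in $d$.

The difference $\bar x-z$ vanishes on $[-r,0]$ and is $2M$-Lipschitz. So $R_i=\max_{l\le i}|\xi_l|$ is at most $2MT$. Since $\dot{\bar x}=\dot x$,
$$\xi_i\cdot(\xi_{i+1}-\xi_i)\le\Theta_{i,w,\xi_i}(\phi)-\Theta_{i,w,\xi_i}(\psi)+\tau^2+L\tau R_i(R_i+2M\tau).$$
Hence $R_{i+1}^2\le(1+2L\tau)R_i^2+C\tau^2$, with $R_0=0$ and $C$ independent of $\tau$. It follows that $|x-z|=O(\sqrt\tau)$ on $[0,T]$. By symmetry, $|U_q(\phi)-U_q(\psi)|=O(\sqrt\tau)$.

Cover the compact closure of $\ell(B_b)$ by finitely many open balls of radius $\tau^2/3$ centred at points $\ell(\phi_l)$, with $\phi_l\in B_b$. Let $(\pi_l)$ be a subordinate smooth partition of unity. Then $\sum_lU_q(\phi_l)\,\pi_l\circ\ell$ belongs to $\mathcal A$ and approximates $U_q$ on $B_b$ within $O(\sqrt\tau)$. ∎

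**The local approximation in $\mathcal A$.** We claim that in Proposition 8 we can now arrange that $W$, $\partial W$ and the components of $\nabla W$ belong to $\mathcal A$.

Since $H=U+\mathfrak h$, Lemma 9 lets us take $\widetilde H(\phi,\xi)=\Psi(\ell(\phi),\xi)$. Here $\Psi$ is smooth with compact support, and $\ell$ has finitely many components, all in $\mathcal A$. Fix $\rho$, $\widetilde H$ and $h$ so that the proposition holds with accuracy $\varepsilon/2$.

For small $\varepsilon'>0$, make the following choices:

- $\widehat U\in\mathcal A$ within $\varepsilon'$ of $U$ on $B_{b+1}$;
- a smooth $\hat a$ on $\mathbb R^n$ with $0\le\hat a(z)-a_1(|z|)\le\varepsilon'$;
- an $\varepsilon'$-net $\gamma_1,\dots,\gamma_k$ of $\Gamma_0$, and $\lambda>0$ with $\lambda^{-1}\log k\le\varepsilon'$.

Define
$$\widetilde U(\phi)=\varepsilon'\log\Big(e^{\widehat U(\phi)/\varepsilon'}+e^{\hat a(\phi(0))/\varepsilon'}\Big),$$
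$$\widetilde J(y,\phi)=-\frac1\lambda\log\Big(\frac1k\sum_{i=1}^ke^{-\lambda\widetilde U(\Pi(y+\gamma_i,\phi))}\Big).$$
Then $\widetilde J$ is $3\rho$-blind, and $\widetilde J\ge a_1(|\phi(0)|)-5\rho$ everywhere. Moreover, $|\widetilde J-J|\le(M+3)\varepsilon'$ on $\mathbb R^n\times B_b$.

Use $\widetilde J$ in place of $J$ in the definitions of $j,p,K$ and $W$. Formulas (9) and (15) involve no derivative of $J$. Therefore $W$, $\partial W$ and $\nabla W$ change by $O(\varepsilon')$ on $B_b$. The new functionals belong to $\mathcal A$ by the closure properties above, and the global lower bound is preserved. Taking $\varepsilon'$ small proves the claim.

**Gluing.** We repeat Section 5 with a different $N$. Given $c$, choose a smooth nondecreasing $g$ with $0\le e^rg\le\chi(a_1-2c)$, and with $g>0$ wherever $a_1\ge3c$. For a probability measure $\nu$ on $[-r,0]$, put
$$N(\phi)=\int\!\!\int_\theta^0e^{s-\theta}g(|\phi(s)|)\,ds\,d\nu(\theta).$$
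Then $N\in\mathcal S$, $\nabla N=0$, and
$$\partial N=-N+g(|\phi(0)|)\int e^{-\theta}d\nu-\int g(|\phi|)\,d\nu .$$
Since $g$ vanishes near $0$, both $N$ and $\partial N$ belong to $\mathcal A$.

The block $Y_{b,c,\nu}=\chi(W-c)+N$ is at least $\chi(a_1(|\phi(0)|)-2c)$ everywhere. On $B_b$, (18) gives

$$L_dY_{b,c,\nu}\le-Y_{b,c,\nu}-\int g(|\phi|)\,d\nu. \tag{22}$$

The upper bound in (20) and the vanishing property after it still hold.

Let $V_0=\sum_q\lambda_qY_{1,1/q,\nu}$, with any $\nu$ and with weights so small that $V_0,\partial V_0,\nabla V_0$ lie in $\mathcal A$. Then $V_0\ge\alpha_1(|\phi(0)|)$ for some $\alpha_1\in\mathcal K_\infty$, and $L_dV_0\le-V_0$ on $B_1$.

Suppose inductively that $V_{k-1}$ has the same regularity, and that
$$\mathcal E:=V_{k-1}+\sup_dL_dV_{k-1}\le0\quad\text{on }B_k.$$
The functional $\mathcal E$ is dominated. Compare $\phi\in B_{k+1}$ with its pointwise projection onto the ball of radius $k$. This gives a constant $C\ge0$ and a probability measure $\nu_k$ with
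$$\mathcal E(\phi)\le C\,\nu_k\{\theta:|\phi(\theta)|>k\}\quad\text{on }B_{k+1}.$$
Take $c=a_1(k)/3$, so that $g(k)>0$. By (22),
$$V_k=V_{k-1}+\frac C{g(k)}\,Y_{k+1,c,\nu_k}$$
satisfies $L_dV_k\le-V_k$ on $B_{k+1}$.

The sequence $V_k$ is eventually constant on every ball. Its limit has the stated regularity, and the bounds follow as in Section 5. ∎

## 7. Sharpness and consequences

**Proof of Theorem 3.** (a) Take $\phi$ of norm $1$, supported in $[-r,-r+\tau]$, with $\tau$ small. Then $S_\tau\phi=0$, so (2) gives
$$V(t,\phi)=-\int_0^\tau\partial V(t+s,S_s\phi)\,ds=O(\tau).$$

(b) URGAS follows from Halanay's inequality. Let $X_0\subset X$ be the closed subspace of histories that vanish on $[-r,-r/2]\cup\{0\}$.

For nonzero $\phi\in X_0$, choose $\theta_*$ with $|\phi(\theta_*)|=\|\phi\|$. On $[0,r/2]$, take a piecewise constant $d(s)$ so close to $s-\theta_*$ that $x(s-d(s))/\phi(\theta_*)\ge1/2$. Variation of constants gives
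$$|x(r/2)|\ge c\|\phi\|,\qquad c=(1-e^{-r})/4.$$

A functional $V$ as in the statement would therefore satisfy $V(\phi)\ge\alpha(c\|\phi\|)$ on $X_0$. Composing it with a smooth cutoff would give a nonzero Fréchet differentiable function on $X_0$ with bounded support.

A separable Banach space that admits such a function has a separable dual [5, Theorem II.5.3]. But $X_0^*$ is not separable, since evaluations at distinct points of $(-r/2,0)$ are at distance $2$. ∎

**Proof of Theorem 4.** With Theorem 1 available, we can follow Sontag's arguments [16, 17]. If $V\in\mathcal S$ is nonnegative and $V(0)=0$, then $\partial V(0)=0$ and $\nabla V(0)\cdot v\ge0$ for all $v$. Hence $\mathsf a(0)=0$ and $\mathsf b(0)=0$. Both $\mathsf a$ and $\mathsf b$ are Lipschitz on bounded sets.

*(i) implies (ii) and (iii).* An admissible $\mathsf k$ is bounded and uniformly continuous on balls. It satisfies $|\mathsf k(\phi)|\le\alpha_4(\|\phi\|)$ for some $\alpha_4\in\mathcal K_\infty$. The closed loop satisfies (F1) and (F2), so Theorem 1 gives $V$ with
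$$\mathsf a+\mathsf b\cdot\mathsf k\le-V-\alpha_1(\|\phi\|).$$
This proves (ii). The feedback $\mathsf k-\mathsf b$ is also admissible. With $u=\mathsf k-\mathsf b+w$, (2) gives, almost everywhere,
$$\dot V\le-V-|\mathsf b|^2+\mathsf b\cdot w\le-V+|w|^2/4.$$
This proves (iii). Setting $w=0$ shows that (iii) implies (i).

*(ii) implies (i).* Condition (ii) says that $\mathsf a\le\alpha_4(\|\phi\|)|\mathsf b|-\alpha_3(\|\phi\|)$. So on each annulus, $(\mathsf a,\mathsf b)$ stays in a compact subset of the open set $\{\mathsf b\ne0\}\cup\{\mathsf a<0\}$. The right side of (6) is a smooth function of $(\mathsf a,\mathsf b)$ on this set. Hence $\mathsf k$ is Lipschitz on annuli. Also $|\mathsf k|\le2\alpha_4(\|\phi\|)+|\mathsf b|$, so $\mathsf k$ is admissible.

Along closed-loop solutions, $\dot V\le-\sqrt{\mathsf a^2+|\mathsf b|^4}$. Thus
$$\|x_s\|\le\max\{\|\phi\|,\alpha_1^{-1}(\alpha_2(\|\phi\|))\}.$$
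The dissipation has a positive lower bound on every annulus. So solutions from any ball reach any smaller ball in uniformly bounded time. These two properties give URGAS. ∎

**Proof of Corollary 5.** We use the reduction of Sontag and Wang [19]. Let $\gamma$ be the ISS gain, and choose a Lipschitz $\varrho\in\mathcal K_\infty$ with $\gamma(\varrho(z))\le z/2$. Consider
$$\dot x=f(x_s,\varrho(\|x_s\|)d),\qquad|d|\le1.$$
The ISS estimate gives $\|x_s\|\le\sigma(\|\phi\|,0)$. It also shows that if $\|x_s\|\le R$ for all $s\ge s_0$, then $\|x_s\|\le R/2$ for all $s\ge s_0+T(R)$, where $T(R)$ depends only on $R$. So this system is URGAS.

Theorem 1 gives $V\in\mathcal S$ such that the expression
$$\partial V+\nabla V\cdot f(\phi,w)+V+\alpha_1(\|\phi\|)$$
is nonpositive when $|w|\le\varrho(\|\phi\|)$. This expression is continuous, bounded on bounded sets, and zero at $(0,0)$. On the remaining set $\|\phi\|\le\varrho^{-1}(|w|)$, it is therefore at most $\alpha_3(|w|)$ for some $\alpha_3\in\mathcal K_\infty$. ∎
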